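\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\ro}{\mathsf r}
\newcommand{\cl}{\mathsf c}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\title{M\"obius Symmetric Functions of All Graphs are $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez D'Le\'on and Wachs attach to each graph $G$ a symmetric function $M_G$, built from the M\"obius function of a weighted version of its bond lattice. They conjectured that $M_G$ is $e$-positive up to a global sign, and that its $e$-coefficients can only grow in absolute value when edges are added within components. We prove both statements for all graphs. The proof takes place in the semi-symmetrized elementary basis that Dahlberg, following Gebhard and Sagan, used for triangular ladders. Inducing in this basis gives a signed recursion for $M_G$, and all of its negative terms cancel. What remains is a sum of elementary symmetric functions indexed by binary trees. We extend the positivity to a class of building sets in geometric lattices, and we show that the intervals in the weighted bond poset of any connected graph are shellable.
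\end{abstract}

\section{Introduction}

The coefficients of the chromatic polynomial of a graph $G$ are sums of values of the M\"obius function of its bond lattice, and they alternate in sign~\cite{Rota,Whitney}. Gonz\'alez D'Le\'on and Wachs~\cite{GW26} recently lifted this description to symmetric functions. They replace the bond lattice by a weighted bond poset, in which every merge of two blocks is given a color. The M\"obius values of this poset give a symmetric function analogue of the chromatic polynomial, different from Stanley's $X_G$~\cite{Stan95}, and the values at the maximal elements give the \emph{M\"obius symmetric function} $M_G$. For a path, $M_G$ is Haiman's parking function symmetric function~\cite{Haiman}, up to sign and the involution $\omega$. For a complete graph, its coefficients are, up to sign, the dimensions of the multilinear components of free Lie algebras with several compatible brackets~\cite{G16}. The expected analogue of sign alternation is the following.

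\begin{conj}[Gonz\'alez D'Le\'on and Wachs~\cite{GW26}, Conjecture 6.21]\label{conj}
Let $G$ be a graph with $n$ vertices and $k$ connected components.
\begin{enumerate}
\item The function $(-1)^{n-k}M_G$ is $e$-positive.
\item If $H$ is a spanning subgraph of $G$ with $k$ components, then $(-1)^{n-k}(M_G-M_H)$ is $e$-positive.
\end{enumerate}
\end{conj}

Several cases were known. The weighted poset of the complete graph goes back to Dotsenko and Khoroshkin~\cite{DK} and was studied in~\cite{GW16,G16}. Gonz\'alez D'Le\'on~\cite{G16} proved part (1) for complete graphs by counting binary trees according to their Lyndon type. The paper~\cite{GW26} treats chordal graphs and reports a computer check of part (1) for all graphs on at most seven vertices. Chordal graphs are special because they have a single vertex ordering in which every initial segment of every connected set is connected. A cycle of length four already has no such ordering. There has been great progress on the $e$-positivity of $X_G$, including Hikita's proof of the Stanley--Stembridge conjecture~\cite{Hikita} and Vailaya's extension to proper circular arc graphs~\cite{Vailaya}. Those results concern a different function, which is not $e$-positive for all graphs.

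Here we prove both parts of Conjecture~\ref{conj}, and we give a combinatorial interpretation of every $e$-coefficient of $M_G$. We borrow the strategy of Dahlberg's proof that triangular ladders are $e$-positive~\cite{Dahlberg}, which builds on work of Gebhard and Sagan~\cite{GS01}. In that strategy one part of each elementary symmetric function is kept marked, and the function of interest is built up by repeated inducing. Each inducing either lengthens the marked part or closes it off, with opposite signs, and the negative terms are then matched with positive ones. We show that the recurrence defining $M_G$ is governed by the same inducing formula. To make the matching work for all graphs, we enlarge the induction to a family of functions indexed by pairs of connected sets, and we choose a new vertex ordering at every step.

Section~\ref{sec:background} defines $M_G$ and recalls the inducing formula in the form we need. Section~\ref{sec:signed} derives a signed formula in the elementary basis for an arbitrary graph. In Section~\ref{sec:all} we cancel its negative terms, prove Conjecture~\ref{conj}, and describe the surviving terms by binary trees. Section~\ref{sec:more} carries the argument over to geometric lattices, and Section~\ref{sec:shell} proves shellability.

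\section{Background}\label{sec:background}

All graphs are finite and simple, and $G$ has vertex set $V=\{1,\ldots,n\}$. A set $U\subseteq V$ is \emph{connected} if it is non-empty and the induced subgraph $G[U]$ is connected. We write $\Pi(U)$ for the set of partitions of $U$ into connected blocks, and $|\pi|$ for the number of blocks of $\pi$. Ordered by refinement, $\Pi(V)$ is the \emph{bond lattice} of $G$.

Let $\Lambda$ be the ring of symmetric functions in $x_1,x_2,\ldots$ with integer coefficients. Its elementary and complete homogeneous functions satisfy $e_0=h_0=1$ and
\begin{equation}\label{eq:eh}
\sum_{i=0}^{j}(-1)^ih_ie_{j-i}=0\qquad(j\geq1).
\end{equation}
An element of $\Lambda$ is \emph{$e$-positive} if it is a non-negative integer combination of the products $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$. We regard $0$ as $e$-positive.

We call positive integers \emph{colors}, and for a finite multiset $\nu$ of colors we put $x^\nu=\prod_{c\in\nu}x_c$. A \emph{weighted partition} $\bpi=\{B_1^{\nu_1},\ldots,B_l^{\nu_l}\}$ is a partition $\pi=\{B_1,\ldots,B_l\}\in\Pi(V)$ together with a multiset $\nu_i$ of $|B_i|-1$ colors for each block. Its \emph{weight} $w(\bpi)$ is the multiset sum of the $\nu_i$. We declare $\bpi\leq\bpi'$ if
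\begin{itemize}
\item $\pi$ refines $\pi'$, and
\item for each block $C^\tau$ of $\bpi'$, the sum of the $\nu_i$ with $B_i\subseteq C$ is a submultiset of $\tau$.
\end{itemize}
This is the \emph{weighted bond poset} $W_G$, with infinitely many colors. A cover relation merges two blocks joined by an edge and adds one color. The minimum $\hat0$ is the partition into singletons, the maximal elements are those whose blocks are the components of $G$, and all intervals are finite. With $\mu$ denoting the M\"obius function of $W_G$, set
$$M_G=\sum_{\bpi\text{ maximal}}\mu(\hat0,\bpi)\,x^{w(\bpi)}
\qquad\text{and}\qquad
\Psi_G=\sum_{\bpi\in W_G}\mu(\hat0,\bpi)\,x^{w(\bpi)}.$$
With only one color $W_G$ is the bond lattice, so $t^n\Psi_G(1/t,0,0,\ldots)$ is the chromatic polynomial of $G$.

For a connected set $U$ and for $\pi\in\Pi(U)$ we absorb the signs by writing
$$F_U=(-1)^{|U|-1}M_{G[U]}\qquad\text{and}\qquad F_\pi=\prod_{B\in\pi}F_B .$$
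The next lemma is the basic recurrence for these functions; compare~\cite{G16,GW26}. We include its proof for completeness.

\begin{lemma}\label{lem:rec}
If $G$ has $k$ components $U_1,\ldots,U_k$, then $(-1)^{n-k}M_G=F_{U_1}\cdots F_{U_k}$. We have $F_U=1$ when $|U|=1$, and for connected $U$ with $|U|\geq2$,
\begin{equation}\label{eq:rec}
\sum_{\pi\in\Pi(U)}(-1)^{|\pi|-1}h_{|\pi|-1}F_\pi=0 .
\end{equation}
\end{lemma}

\begin{proof}
The interval $[\hat0,\bpi]$ is the product of the intervals $[\hat0,B^\nu]$ of $W_{G[B]}$ over the blocks $B^\nu$ of $\bpi$. Hence, for fixed $\pi\in\Pi(V)$, summing over all of its weightings gives
\begin{equation}\label{eq:fiber}
\sum_{\bpi\text{ over }\pi}\mu(\hat0,\bpi)\,x^{w(\bpi)}=\prod_{B\in\pi}M_{G[B]}=(-1)^{n-|\pi|}F_\pi .
\end{equation}
Taking $\pi=\{U_1,\ldots,U_k\}$ proves the first claim, and the second is immediate.

For the third we may assume $U=V$. Each maximal element $V^\nu$ satisfies $\sum_{\bpi\leq V^\nu}\mu(\hat0,\bpi)=0$. Multiply this by $x^\nu$ and sum over $\nu$. We have $\bpi\leq V^\nu$ exactly when $\nu$ is $w(\bpi)$ plus an arbitrary multiset of $|\pi|-1$ colors, so $\bpi$ contributes $\mu(\hat0,\bpi)x^{w(\bpi)}h_{|\pi|-1}$. Now apply~\eqref{eq:fiber} and divide by $(-1)^{n-1}$.
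\end{proof}

The one-block partition contributes $F_U$ to~\eqref{eq:rec}. So the recurrence determines $F_U$, and shows that it is symmetric and homogeneous of degree $|U|-1$.

We now turn to inducing. Let $z$ be a new variable and define
$$\epsilon_j=z^j+e_1z^{j-1}+\cdots+e_j\qquad(j\geq0).$$
These polynomials are monic, so they form a basis of $\Lambda[z]$ over $\Lambda$. We think of $e_\lambda\epsilon_j$ as an elementary symmetric function with one marked part of size $j$. Call $\sum_jc_j\epsilon_j$ \emph{marked $e$-positive} if every $c_j\in\Lambda$ is $e$-positive. Since $\epsilon_0=1$, an element of $\Lambda$ is marked $e$-positive exactly when it is $e$-positive.

Define three $\Lambda$-linear maps on $\Lambda[z]$ by
$$\ro(\epsilon_j)=\epsilon_{j+1},\qquad \cl(\epsilon_j)=e_{j+1},\qquad \langle z^i\rangle=(-1)^ih_i .$$
The map $\ro$ lengthens the marked part. The map $\cl$ lengthens it and then closes it off. Both preserve marked $e$-positivity, as does multiplication by an $e$-positive function.

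\begin{prop}[Inducing formula]\label{prop:induce}
For every $f\in\Lambda[z]$,
$$zf=\ro(f)-\cl(f)\qquad\text{and}\qquad\langle zf\rangle=-\cl(f).$$
\end{prop}

\begin{proof}
The first identity is $z\epsilon_j=\epsilon_{j+1}-e_{j+1}$, extended linearly. By~\eqref{eq:eh} we have $\langle\epsilon_{j+1}\rangle=0$ for all $j\geq0$, so $\langle\ro(f)\rangle=0$. Since $\cl(f)\in\Lambda$, the second identity follows.
\end{proof}

The first identity is the inducing formula of Gebhard and Sagan~\cite[Corollary 6.1]{GS01}, which Dahlberg iterates in~\cite[Section 3]{Dahlberg}, written in commuting variables. Indeed, at $z=-x_c$ the polynomial $\epsilon_j$ becomes $e_j$ in the variables other than $x_c$. Take an elementary function in non-commuting variables whose last position lies in a block of size $b$ and carries $x_c$. After semi-symmetrizing, that block contributes $(b-1)!\,x_c\,\epsilon_{b-1}(-x_c)$, and inducing multiplies by $x_c=-z$. The second identity is what connects inducing with the recurrence~\eqref{eq:rec}.

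\section{A signed formula in the elementary basis}\label{sec:signed}

The goal of this section is to rewrite~\eqref{eq:rec} as a series of inducings, one for each block that is removed from a partition. This requires a larger family of functions. For connected sets $R\subseteq U$, let $\Pi(U,R)$ consist of those $\pi\in\Pi(U)$ in which every block meets $R$, and define
$$Z_{U,R}=\sum_{\pi\in\Pi(U,R)}z^{|\pi|-1}F_\pi\ \in\Lambda[z].$$
The two extreme choices of $R$ give
\begin{equation}\label{eq:extremes}
Z_{U,\{v\}}=F_U\quad(v\in U)\qquad\text{and}\qquad\langle Z_{U,U}\rangle=0\quad(|U|\geq2),
\end{equation}
where the second equation is~\eqref{eq:rec}.

A \emph{search} of a connected set $U$ is an ordering of $U$ whose non-empty initial segments are all connected.

\begin{lemma}\label{lem:search}
If $R\subseteq U$ are connected, then every search of $R$ extends to a search of $U$. In particular, $U$ has a search in which $R$ is an initial segment.
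\end{lemma}

\begin{proof}
A non-empty proper subset of $U$ has a neighbor in the rest of $U$, so we can append vertices one at a time. Starting from a single vertex, the same argument gives a search of $R$.
\end{proof}

Fix a search $\sigma$ of $U$. A \emph{split} of $U$ is a pair $(A,B)$ such that $\{A,B\}\in\Pi(U)$ and $A$ contains the first vertex of $\sigma$. For a split, let $\sigma_B$ be the set of vertices that come before the first vertex of $B$. It is a non-empty initial segment of $\sigma$, so it is a connected subset of $A$. The \emph{last block} of a partition of $U$ is the block whose first vertex comes latest in $\sigma$.

\begin{lemma}\label{lem:last}
Removing the last block $B$ is a bijection from the partitions in $\Pi(U)$ with at least two blocks to the pairs consisting of a split $(A,B)$ and a partition in $\Pi(A,\sigma_B)$. If $R$ is a non-empty initial segment of $\sigma$, then $\pi\in\Pi(U,R)$ if and only if the last block of $\pi$ meets $R$.
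\end{lemma}

\begin{proof}
Let $\pi$ have at least two blocks, let $B$ be its last block, and put $A=U\setminus B$. The first vertex of $\sigma$ is not in $B$. Every other block starts before $B$ does, so it meets the connected set $\sigma_B\subseteq A$. Thus $A$ is a union of connected sets that all meet one connected subset of $A$, and so $A$ is connected. This shows that $(A,B)$ is a split and that $\pi\setminus\{B\}\in\Pi(A,\sigma_B)$.

Conversely, let $(A,B)$ be a split and let $\pi'\in\Pi(A,\sigma_B)$. Every block of $\pi'$ starts before $B$, so $B$ is the last block of $\pi'\cup\{B\}\in\Pi(U)$.

Finally, a block meets the initial segment $R$ exactly when its first vertex lies in $R$. This holds for all blocks exactly when it holds for the last one.
\end{proof}

\begin{thm}\label{thm:signed}
Let $U$ be connected with $|U|\geq2$, let $\sigma$ be a search of $U$, and let $R$ be a non-empty initial segment of $\sigma$. With all sums taken over splits $(A,B)$ of $U$,
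\begin{align}
Z_{U,R}&=F_U+\sum_{B\cap R\neq\emptyset}F_B\Big(\ro(Z_{A,\sigma_B})-\cl(Z_{A,\sigma_B})\Big),\label{eq:signed}\\
F_U&=\sum_{(A,B)}F_B\,\cl(Z_{A,\sigma_B}).\label{eq:closed}
\end{align}
\end{thm}

\begin{proof}
The one-block partition contributes $F_U$ to $Z_{U,R}$. Grouping the other partitions by their last block and using Lemma~\ref{lem:last}, we get
$$Z_{U,R}=F_U+\sum_{B\cap R\neq\emptyset}F_B\cdot zZ_{A,\sigma_B}.$$
The first identity of Proposition~\ref{prop:induce} turns this into~\eqref{eq:signed}. Now take $R=U$, so that every split occurs, and apply $\langle\,\cdot\,\rangle$. The left side vanishes by~\eqref{eq:extremes}, and the second identity of Proposition~\ref{prop:induce} gives~\eqref{eq:closed}.
\end{proof}

\section{Arbitrary graphs}\label{sec:all}

We now remove the negative terms from~\eqref{eq:signed}. Each of them is indexed by a split, and the same split contributes the same term with a positive sign to the expansion~\eqref{eq:closed} of $F_U$.

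\begin{cor}\label{cor:free}
Under the hypotheses of Theorem~\ref{thm:signed},
\begin{equation}\label{eq:free}
Z_{U,R}=\sum_{B\cap R\neq\emptyset}F_B\,\ro(Z_{A,\sigma_B})+\sum_{B\cap R=\emptyset}F_B\,\cl(Z_{A,\sigma_B}).
\end{equation}
\end{cor}

\begin{proof}
Substitute~\eqref{eq:closed} into~\eqref{eq:signed} and cancel the terms $F_B\,\cl(Z_{A,\sigma_B})$ with $B\cap R\neq\emptyset$.
\end{proof}

The restriction of $\sigma$ to $A$ need not be a search of $A$. This causes no difficulty, because $Z_{A,\sigma_B}$ depends only on the two sets $A$ and $\sigma_B$. We are free to expand it with a different search.

\begin{prop}\label{prop:pos}
For all connected sets $R\subseteq U$, the polynomial $Z_{U,R}$ is marked $e$-positive. In particular, $F_U$ is $e$-positive.
\end{prop}

\begin{proof}
We use induction on $|U|$. If $|U|=1$ then $Z_{U,R}=1$. Otherwise, Lemma~\ref{lem:search} gives a search $\sigma$ of $U$ with $R$ as an initial segment. In each term of~\eqref{eq:free} the sets $A$ and $B$ are smaller than $U$. So $Z_{A,\sigma_B}$ is marked $e$-positive, and $F_B$ is $e$-positive by~\eqref{eq:extremes}. Since $\ro$ and $\cl$ preserve marked $e$-positivity, every term of~\eqref{eq:free} is marked $e$-positive.
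\end{proof}

To compare two graphs on the same vertex set, we indicate the graph by a superscript.

\begin{prop}\label{prop:mono}
Let $H$ be a spanning subgraph of $G$, and let $R\subseteq U$ both be connected in $H$. Then $Z^G_{U,R}-Z^H_{U,R}$ is marked $e$-positive. In particular, $F^G_U-F^H_U$ is $e$-positive.
\end{prop}

\begin{proof}
Again we use induction on $|U|$, the case $|U|=1$ being trivial. Choose a search $\sigma$ of $U$ in the graph $H$ with $R$ as an initial segment. It is also a search in $G$, so we may use it in~\eqref{eq:free} for both graphs.

Every split in $H$ is a split in $G$. A split in $G$ that is not a split in $H$ contributes a marked $e$-positive term to the difference, by Proposition~\ref{prop:pos}. A split in $H$ is acted on by the same map $\mathsf m\in\{\ro,\cl\}$ in both graphs, and it contributes
$$\big(F^G_B-F^H_B\big)\,\mathsf m\big(Z^G_{A,\sigma_B}\big)+F^H_B\,\mathsf m\big(Z^G_{A,\sigma_B}-Z^H_{A,\sigma_B}\big).$$
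The sets $A$, $B$ and $\sigma_B$ are connected in $H$. So this term is marked $e$-positive by induction and Proposition~\ref{prop:pos}.
\end{proof}

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds for every graph $G$.
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:rec} and Proposition~\ref{prop:pos}. In part (2), the components of $H$ have the same vertex sets $U_1,\ldots,U_k$ as those of $G$. Hence
$$(-1)^{n-k}(M_G-M_H)=\sum_{i=1}^k\Big(\prod_{j<i}F^H_{U_j}\Big)\big(F^G_{U_i}-F^H_{U_i}\big)\Big(\prod_{j>i}F^G_{U_j}\Big),$$
which is $e$-positive by Propositions~\ref{prop:pos} and~\ref{prop:mono}.
\end{proof}

The alternation of signs in the chromatic polynomial now lifts to $\Psi_G$. Write $\Psi_G^{(d)}$ for its homogeneous component of degree $d$.

\begin{cor}
For every graph $G$ and every $d$, the function $(-1)^d\Psi_G^{(d)}$ is $e$-positive. So is $(-1)^d\big(\Psi_G^{(d)}-\Psi_H^{(d)}\big)$ for every spanning subgraph $H$ of $G$.
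\end{cor}

\begin{proof}
By~\eqref{eq:fiber}, $(-1)^d\Psi_G^{(d)}$ is the sum of $F_\pi$ over the $\pi\in\Pi(V)$ with $n-d$ blocks. Each $F_\pi$ is $e$-positive. Every partition that occurs for $H$ also occurs for $G$, and for such a partition $F^G_\pi-F^H_\pi$ is $e$-positive by the expansion in the previous proof.
\end{proof}

Next we identify the terms that survive the cancellation. A \emph{$U$-tree}, for a connected set $U$, is a family $T$ of connected subsets of $U$ such that
\begin{itemize}
\item $T$ contains $U$ and all singletons,
\item any two members of $T$ are nested or disjoint, and
\item each member with at least two elements is the disjoint union of two smaller members, called its \emph{children}.
\end{itemize}
The members with at least two elements are the \emph{nodes} of $T$, and there are $|U|-1$ of them.

Given a search $\rho$ of a connected subset of $U$, we process the nodes from the top down, starting by giving the list $\rho$ to $U$. A node $N$ that has received a list $\rho_N$ is treated as follows.
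\begin{enumerate}
\item Extend $\rho_N$ to a search $\sigma$ of $N$ by repeatedly appending the smallest unlisted vertex of $N$ that has a listed neighbor.
\item Let $A$ be the child of $N$ containing the first vertex of $\sigma$, and let $B$ be the other child.
\item Give $A$ the part of $\sigma$ that precedes the first vertex of $B$, and give $B$ the one-entry list $(\min B)$.
\item Declare $N$ \emph{open} if $B$ contains an entry of $\rho_N$, and \emph{closed} otherwise.
\end{enumerate}
A node that receives a one-entry list is always closed. Joining each open node other than $U$ to its parent divides the nodes into \emph{pieces}. When $U=V$ and $\rho=(1)$, we let $\lambda(T)$ be the integer partition of $n-1$ formed by the sizes of the pieces.

\begin{thm}\label{thm:trees}
For every connected graph $G$ on $n$ vertices,
$$(-1)^{n-1}M_G=\sum_{T}e_{\lambda(T)},$$
where the sum runs over all $V$-trees.
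\end{thm}

\begin{proof}
For general $U$ and $\rho$, define $\wt(T,\rho)$ as a product over the pieces of $T$. A piece of size $j$ contributes $e_j$, except that it contributes $\epsilon_j$ if it contains $U$ and $U$ is open. We claim that
$$Z_{U,R}=\sum_{T}\wt(T,\rho),$$
where $R$ is the set of entries of $\rho$ and $T$ runs over $U$-trees. The theorem is the case $U=V$, $\rho=(1)$.

Both sides equal $1$ if $|U|=1$. Otherwise let $\sigma$ be the search of $U$ produced in step 1. A $U$-tree consists of a split $(A,B)$, an $A$-tree and a $B$-tree. By induction, the weights of the $A$-trees add up to $Z_{A,\sigma_B}$, and those of the $B$-trees add up to $Z_{B,\{\min B\}}=F_B$.

The child $B$ is never an open node. So the piece containing $U$ consists of $U$ together with the piece of $A$ if $A$ is an open node, and of $U$ alone otherwise. In both cases it has size $j+1$, where $\epsilon_j$ is the marked factor in the weight of the $A$-tree. This factor is replaced by $\epsilon_{j+1}$ if $B$ meets $R$, and by $e_{j+1}$ if it does not. Summing over splits gives the right side of~\eqref{eq:free}.
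\end{proof}

For a complete graph, every search produced in step 1 is increasing, and $\lambda(T)$ is the Lyndon type of~\cite{G16}. For the cycle with edges $12,23,34,41$ there are ten $V$-trees. We write each node as $[A,B]$.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$\lambda(T)$ & $T$\\
\hline
$3$ & $[[[1,2],3],4]$\\
\hline
$21$ & $[[[1,4],3],2]$,\quad $[[[1,4],2],3]$,\quad $[[[1,2],4],3]$,\\
& $[[1,[2,3]],4]$,\quad $[1,[[2,3],4]]$,\quad $[[1,2],[3,4]]$\\
\hline
$111$ & $[[1,[3,4]],2]$,\quad $[1,[2,[3,4]]]$,\quad $[[1,4],[2,3]]$\\
\hline
\end{tabular}
\end{center}
Thus $-M_G=e_3+6e_{21}+3e_{111}$. This agrees with the value $h_1(6e_1^2+4e_2)-4h_2e_1+h_3$ given by~\eqref{eq:rec}. The tree $[[[1,4],3],2]$ shows the effect of reordering: the node $\{1,3,4\}$ is searched as $(1,4,3)$, and this is what makes the node $\{1,4\}$ open.

Restricting to two colors gives the M\"obius polynomial $\mu_G(t)=M_G(1,t,0,0,\ldots)$ of~\cite{GW26}.

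\begin{cor}\label{cor:gamma}
For every connected graph $G$ on $n$ vertices,
$$(-1)^{n-1}\mu_G(t)=\sum_{j\geq0}\gamma_j\,t^j(1+t)^{n-1-2j},$$
where $\gamma_j$ is the number of $V$-trees with $\lambda(T)=(2^j,1^{n-1-2j})$. In particular, this polynomial is $\gamma$-positive and unimodal. Adding an edge to $G$ does not decrease any $\gamma_j$.
\end{cor}

\begin{proof}
The specialization sends $e_1$ to $1+t$, $e_2$ to $t$, and all higher $e_i$ to $0$. Apply Theorems~\ref{thm:trees} and~\ref{thm:main}.
\end{proof}

\section{More $e$-positive functions}\label{sec:more}

The proof of Proposition~\ref{prop:pos} used little about graphs beyond Lemma~\ref{lem:search}. Here we take the conclusion of that lemma as a hypothesis and obtain $e$-positivity for a wider class of lattices.

Let $L$ be a finite geometric lattice with rank function $\rk$, and let $\cG\subseteq L\setminus\{\hat0\}$. The \emph{factors} of $X\in L$ are the maximal elements $X_1,\ldots,X_k$ of $\cG$ that lie weakly below $X$. The set $\cG$ is a \emph{building set}~\cite{DP,FK} if, for every $X\neq\hat0$, the join map
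\begin{equation}\label{eq:product}
[\hat0,X_1]\times\cdots\times[\hat0,X_k]\longrightarrow[\hat0,X]
\end{equation}
is an isomorphism of posets. A building set contains all atoms. We call it \emph{searchable} if, whenever $R<X$ both lie in $\cG$, some $R'\in\cG$ covers $R$ and satisfies $R'\leq X$.

Define $F_X\in\Lambda$ for $X\in L$ recursively. Put $F_{\hat0}=1$. If $X\notin\cG$, let $F_X$ be the product of the functions of its factors. If $X\in\cG$, require that
\begin{equation}\label{eq:recL}
\sum_{Y\leq X}(-1)^{\rk X-\rk Y}h_{\rk X-\rk Y}F_Y=0 .
\end{equation}
In the bond lattice, the partitions with exactly one non-singleton block form a searchable building set, and~\eqref{eq:recL} becomes~\eqref{eq:rec}.

The proof below sorts the elements of $L$ by their joins with a maximal chain. This is a standard device for geometric lattices; see for example~\cite{WW}.

\begin{thm}\label{thm:lattice}
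If $\cG$ is a searchable building set in a finite geometric lattice $L$, then $F_X$ is $e$-positive for every $X\in L$.
\end{thm}

\begin{proof}
For $R\in\cG\cup\{\hat0\}$ with $R\leq X$, put
$$Z_{X,R}=\sum_{Y:\ Y\vee R=X}z^{\rk X-\rk Y}F_Y .$$
Then $Z_{X,\hat0}=F_X$. We show by induction on $\rk X$ that every $Z_{X,R}$ is marked $e$-positive. This is clear for $X=\hat0$.

Suppose $X\neq\hat0$ is not in $\cG$. It has factors $X_1,\ldots,X_k$ of smaller rank, and we may assume $R\leq X_1$. Every element of $\cG$ below $X$ lies below exactly one factor. So under~\eqref{eq:product} the function $Y\mapsto F_Y$ is multiplicative, and rank is additive. Therefore $Z_{X,R}=Z_{X_1,R}F_{X_2}\cdots F_{X_k}$, and induction applies.

Now let $X\in\cG$. Since $\cG$ is searchable and contains the atoms, there is a saturated chain $\hat0=R_0<R_1<\cdots<R_r=X$ with $R_1,\ldots,R_r\in\cG$ and with $R=R_k$ for some $k$. For an element $H$ covered by $X$, let $i(H)$ be the least $i$ with $R_i\not\leq H$, and put $Z_H=Z_{H,R_{i(H)-1}}$.

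Given $Y<X$, let $i\geq1$ be least with $Y\vee R_i=X$, and put $H=Y\vee R_{i-1}$. By semimodularity $X$ covers $H$. Also $i(H)=i$, because $R_{i-1}\leq H$ and $H\vee R_i=X$. Conversely, if $X$ covers $H$ and $Y\vee R_{i(H)-1}=H$, then $i(H)$ is the least $i$ with $Y\vee R_i=X$. It follows that for $0\leq m\leq r$,
$$Z_{X,R_m}=F_X+\sum_{i(H)\leq m}zZ_H .$$

Equation~\eqref{eq:recL} says that $\langle Z_{X,R_r}\rangle=0$, so Proposition~\ref{prop:induce} gives $F_X=\sum_H\cl(Z_H)$. Substituting this in the case $m=k$ and applying Proposition~\ref{prop:induce} once more, we find
$$Z_{X,R}=\sum_{i(H)\leq k}\ro(Z_H)+\sum_{i(H)>k}\cl(Z_H).$$
This is marked $e$-positive by induction.
\end{proof}

\begin{cor}
The functions $F_X$ are $e$-positive in each of the following cases.
\begin{enumerate}
\item $L$ is the Boolean lattice on the vertices of a graph, and $\cG$ consists of the connected sets.
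\item $L$ is the lattice of subspaces spanned by subsets of a finite root system, and $\cG$ consists of the non-zero subspaces whose roots form an irreducible root system.
\end{enumerate}
\end{cor}

\begin{proof}
Both are building sets, with factors given by connected components and by irreducible components. The first is searchable by Lemma~\ref{lem:search}.

For the second, let $R<X$ lie in $\cG$. Since $X$ is irreducible, it contains a root $\alpha$ that is neither in $R$ nor orthogonal to $R$. Let $R'$ be the span of $R$ and $\alpha$. The root $\alpha$ and the roots of $R$ lie in one irreducible component of the root system of $R'$. That component spans $R'$, so it is the only one. Hence $R'\in\cG$.
\end{proof}

The building set $\cG=L\setminus\{\hat0\}$ is also searchable. In that case the $e$-coefficients are sums of entries of the flag $h$-vector, whose non-negativity is classical~\cite{Bjorner}. Theorem~\ref{thm:lattice} fails for arbitrary building sets. If $L$ is Boolean of rank four and $\cG$ consists of the atoms and $\hat1$, then
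$$F_{\hat1}=4h_1e_1^3-6h_2e_1^2+4h_3e_1-h_4=e_{1111}+e_{211}-e_{22}+2e_{31}+e_4 .$$

\section{Shellability}\label{sec:shell}

We finish by showing that the coefficients of $(-1)^{n-1}M_G$ are Betti numbers. For complete graphs this comes from the edge labelings of~\cite{GW16,G16}, which Gonz\'alez D'Le\'on and Wachs have extended to chordal graphs~\cite{GW26}. As in Section~\ref{sec:all}, general graphs can be handled by choosing a new ordering at each step.

We use the following criterion of Bj\"orner and Wachs~\cite{BW}. Let $P$ be a finite bounded graded poset. If $P$ has length one, its unique atom ordering is called \emph{recursive}. If $P$ has greater length, an ordering of its atoms is \emph{recursive} when both of the following hold.
\begin{enumerate}
\item[(R1)] For each atom $a$, the interval $[a,\hat1]$ has a recursive atom ordering in which the atoms that cover an atom of $P$ earlier than $a$ come first.
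\item[(R2)] If $a'$ is earlier than $a$ and $a,a'<y$, then some element $u\leq y$ covers both $a$ and an atom earlier than $a$.
\end{enumerate}
A poset with a recursive atom ordering is CL-shellable, and so is each of its intervals.

\begin{thm}\label{thm:shell}
If $G$ is connected, then every closed interval of $W_G$ is CL-shellable. For $n\geq3$, the open interval $(\hat0,V^\nu)$ is homotopy equivalent to a wedge of $(n-3)$-spheres, and the number of spheres is the coefficient of $x^\nu$ in $\sum_Te_{\lambda(T)}$.
\end{thm}

\begin{proof}
Every interval lies in some $P(G,\nu)=[\hat0,V^\nu]$, and we may assume $n\geq2$. The atoms of $P(G,\nu)$ are the pairs $(f,c)$ of an edge $f$ and a color $c\in\nu$. In what follows we describe a weighted partition by listing its non-singleton blocks.

Call an atom ordering \emph{starred} if the edges can be divided into classes $E_1,\ldots,E_s$ such that the edges of each class have a common vertex, and the atoms with edge in $E_i$ precede those with edge in $E_j$ whenever $i<j$. Starred orderings exist, since each edge can form its own class. Disjoint edges always lie in different classes. We prove by induction on $n$ that every starred ordering is recursive. The case $n=2$ is trivial, so let $n\geq3$.

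We first check (R2). Let $a'=(f',c')$ be earlier than $a=(f,c)$, with both below $y$. If $f$ and $f'$ lie in different blocks of $y$, let $u$ have blocks $f^{\{c\}}$ and $(f')^{\{c'\}}$. Otherwise they lie in one block $C^\tau$, and $|C|\geq3$ because $a\neq a'$. Choose a color $d$ such that the multiset $\{c,d\}$ is contained in $\tau$, taking $d=c'$ if $c'\neq c$. There are two cases.
\begin{itemize}
\item If $f$ and $f'$ meet, choose a connected three-element set $D$ with $f\cup f'\subseteq D\subseteq C$. Then $u=D^{\{c,d\}}$ lies below $y$ and covers both $a$ and $a'$.
\item If $f$ and $f'$ are disjoint, then the class of $f'$ precedes that of $f$, so $(f',d)$ is earlier than $a$. The element $u$ with blocks $f^{\{c\}}$ and $(f')^{\{d\}}$ lies below $y$ and covers both $a$ and $(f',d)$.
\end{itemize}

For (R1), fix $a=(f,c)$ and let $G/f$ be the simple graph obtained by contracting $f$ to a vertex $v$. Contracting $f$ and deleting one copy of $c$ from its block identifies $[a,\hat1]$ with $P(G/f,\nu-\{c\})$. Consider an atom $(g,d)$ of this interval with $g$ not incident to $v$. Then $g$ is an edge of $G$ disjoint from $f$, and the corresponding element of $P(G,\nu)$ covers exactly the atoms $a$ and $(g,d)$. It therefore covers an atom earlier than $a$ exactly when the class of $g$ precedes that of $f$, whatever the color $d$ is.

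Order the atoms of $P(G/f,\nu-\{c\})$ in three stages.
\begin{enumerate}
\item Take the edges not incident to $v$ whose class precedes that of $f$, each as its own class.
\item Take all edges at $v$ as one class, listing first the atoms that cover an atom earlier than $a$.
\item Take the remaining edges, each as its own class.
\end{enumerate}
This ordering is starred, so it is recursive by induction. It also begins with the atoms required by (R1).

Hence $P(G,\nu)$ is CL-shellable of length $n-1$. Its proper part is then a wedge of $|\mu(\hat0,V^\nu)|$ spheres of dimension $n-3$, and Theorem~\ref{thm:trees} evaluates this number.
\end{proof}

The polynomials in Corollary~\ref{cor:gamma} have the $\gamma$-positivity that real-rootedness would imply. Our recursion does not decide whether they are real-rooted.

\begin{thebibliography}{99}

\bibitem{Bjorner} A. Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

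\bibitem{BW} A. Bj\"orner and M. L. Wachs, On lexicographically shellable posets, \emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{Dahlberg} S. Dahlberg, Triangular ladders $P_{d,2}$ are $e$-positive, arXiv:1811.04885.

\bibitem{DP} C. De Concini and C. Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} 1 (1995), 459--494.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, Character formulas for the operad of two compatible brackets and for the bi-Hamiltonian operad, \emph{Funct. Anal. Appl.} 41 (2007), 1--17.

\bibitem{FK} E. M. Feichtner and D. N. Kozlov, Incidence combinatorics of resolutions, \emph{Selecta Math.} 10 (2004), 37--60.

\bibitem{GS01} D. Gebhard and B. Sagan, A chromatic symmetric function in noncommuting variables, \emph{J. Algebraic Combin.} 13 (2001), 227--255.

\bibitem{G16} R. S. Gonz\'alez D'Le\'on, On the free Lie algebra with multiple brackets, \emph{Adv. in Appl. Math.} 79 (2016), 37--97.

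\bibitem{GW16} R. S. Gonz\'alez D'Le\'on and M. L. Wachs, On the (co)homology of the poset of weighted partitions, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6779--6818.

\bibitem{GW26} R. S. Gonz\'alez D'Le\'on and M. L. Wachs, Weighted bond posets and a new chromatic symmetric function, arXiv:2608.08692.

\bibitem{Haiman} M. Haiman, Conjectures on the quotient ring by diagonal invariants, \emph{J. Algebraic Combin.} 3 (1994), 17--76.

\bibitem{Hikita} T. Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{Rota} G.-C. Rota, On the foundations of combinatorial theory I. Theory of M\"obius functions, \emph{Z. Wahrscheinlichkeitstheorie} 2 (1964), 340--368.

\bibitem{Stan95} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{Vailaya} A. Vailaya, Proper circular arc graphs are $e$-positive, arXiv:2609.33124.

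\bibitem{WW} M. L. Wachs and J. W. Walker, On geometric semilattices, \emph{Order} 2 (1986), 367--385.

\bibitem{Whitney} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

\end{thebibliography}

\end{document}
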